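\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\allowdisplaybreaks

\title{A Short Proof of Ito's $q$-Difference System\\
for the Jackson Integral of Symmetric Selberg Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito determined both Gauss decompositions of the matrix that describes the shift
$\alpha\to\alpha+1$ of the Jackson integral of symmetric Selberg type in Matsuo's
basis. We give a short self-contained proof. Two elementary rules show that the
integrals and their shifts are the values of one linear form on explicitly factored
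polynomials in a single variable. The triangular factors are then read off from two
classical expansions, and a symmetry turns the first decomposition into the second.
\end{abstract}

\section{Introduction}

Integration by parts in Euler's integral for the Gauss hypergeometric function
produces contiguous relations, which can be arranged as a difference system of rank
two. Forrester and Ito \cite{FI} found the corresponding system of rank $n+1$ for an
$n$-fold integral of Selberg type, with product formulas for the Gauss factors of its
matrix. Ito \cite{Ito} established the $q$-analogue. The purpose of this paper is to
simplify the proof of Ito's theorem.

Fix $0<|q|<1$, $t=q^\tau$ and $a_1,a_2,b_1,b_2\in\mathbb C^*$. Put
$(u;q)_\infty=\prod_{l\ge0}(1-uq^l)$ and
\[
(u)_m=\prod_{l=0}^{m-1}(1-ut^l),\qquad
\qbin mkt=\frac{(t)_m}{(t)_k(t)_{m-k}}.
\]
Thus finite products have base $t$, and $\qbin mkt$ is a polynomial in $t$. For
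$z=(z_1,\dots,z_n)$ let
\begin{gather*}
\Phi(z)=\prod_{j=1}^n z_j^\alpha
\frac{(qz_j/a_1;q)_\infty(qz_j/a_2;q)_\infty}{(b_1z_j;q)_\infty(b_2z_j;q)_\infty}
\prod_{j<k}z_j^{2\tau-1}\frac{(qt^{-1}z_k/z_j;q)_\infty}{(tz_k/z_j;q)_\infty},\\
\Delta(z)=\prod_{j<k}(z_j-z_k),\qquad \Delta_t(z)=\prod_{j<k}(z_j-t^{-1}z_k).
\end{gather*}
Write $\cA F=\sum_{\sigma\in S_n}(\operatorname{sgn}\sigma)
F(z_{\sigma(1)},\dots,z_{\sigma(n)})$. \emph{Matsuo's polynomials} \cite{Mat} are
\[
e_i(a,b;z)=\frac1{\Delta(z)}\,
\cA\Biggl(\Delta_t(z)\prod_{j=1}^{n-i}(1-bz_j)\prod_{j=n-i+1}^n(1-z_j/a)\Biggr),
\qquad 0\le i\le n.
\]
Choose $\xi\in(\mathbb C^*)^n$ so that the points
$\xi q^\nu=(\xi_1q^{\nu_1},\dots,\xi_nq^{\nu_n})$, $\nu\in\mathbb Z^n$, avoid the poles
of $\Phi$. The Jackson integrals in question are
\[
\la e_i\ra=\int e_i(a_1,b_2;z)\Phi(z)\Delta(z),\qquad\text{where}\quad
\int F=(1-q)^n\sum_{\nu\in\mathbb Z^n}F(\xi q^\nu).
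\]
Let $T_\alpha$ be the shift $\alpha\to\alpha+1$. We assume
\begin{equation}\label{conv}
|a_1a_2b_1b_2|^{-1}<|q^\alpha|<1,\qquad
|a_1a_2b_1b_2|^{-1}<|q^\alpha t^{2n-2}|<1.
\end{equation}
This is the convergence condition of \cite{Ito} at the two values $\alpha$ and
$\alpha+1$ that occur in the theorem.

\begin{theorem}[{Ito \cite[Theorem 1.7]{Ito}}]\label{main}
Put $c_1=a_1b_1$ and $c_2=a_2b_2$. Then
\begin{equation}\label{system}
T_\alpha(\la e_0\ra,\dots,\la e_n\ra)=(\la e_0\ra,\dots,\la e_n\ra)A,
\qquad A=LDU=U'D'L'.
\end{equation}
Here $L,L'$ are lower triangular, $D,D'$ are diagonal and $U,U'$ are upper triangular,
with entries
\begin{align*}
l_{ij}&=(-1)^{i-j}t^{\binom{n-i}2-\binom{n-j}2}\qbin{n-j}{n-i}t
\frac{(c_2t^j)_{i-j}}{(q^\alpha c_2t^{2j})_{i-j}},\\
d_j&=a_1^{n-j}a_2^jt^{\binom j2+\binom{n-j}2}
\frac{(q^\alpha)_j(q^\alpha c_2t^{2j})_{n-j}}
{(q^\alpha c_2t^{j-1})_j(q^\alpha c_1c_2t^{n+j-1})_{n-j}},\\
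u_{ij}&=\Bigl(-\frac{q^\alpha a_2}{a_1}\Bigr)^{j-i}t^{\binom j2-\binom i2}\qbin jit
\frac{(c_1t^{n-j})_{j-i}}{(q^\alpha c_2t^{2i})_{j-i}},\\
u'_{ij}&=(-q^\alpha)^{j-i}t^{\binom{n-i}2-\binom{n-j}2}\qbin jit
\frac{(c_1t^{n-j})_{j-i}}{(q^\alpha c_1t^{2(n-j)})_{j-i}},\\
d'_j&=a_1^{n-j}a_2^jt^{\binom j2+\binom{n-j}2}
\frac{(q^\alpha c_1t^{2(n-j)})_j(q^\alpha)_{n-j}}
{(q^\alpha c_1c_2t^{2n-j-1})_j(q^\alpha c_1t^{n-j-1})_{n-j}},\\
l'_{ij}&=\Bigl(-\frac{a_1}{a_2}\Bigr)^{i-j}t^{\binom j2-\binom i2}\qbin{n-j}{n-i}t
\frac{(c_2t^j)_{i-j}}{(q^\alpha c_1t^{2(n-i)})_{i-j}}.
\end{align*}
The indices run from $0$ to $n$, and each decomposition is valid whenever its
denominators are nonzero.
\end{theorem}

We know of two earlier derivations of $A$, both due to Ito. The first \cite{Ito97},
written in 1997, recovers $A$ from a connection matrix by Aomoto's Riemann--Hilbert
method. The second and simpler one \cite{Ito} introduces a doubly indexed family of
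symmetric polynomials and proves three-term relations among their integrals, by
evaluation at special points and a triangularity argument. These relations are then
solved by double induction. A second family is used for $U'D'L'$.

The proof below needs no three-term relations and no evaluations of symmetric
polynomials. Its new step is Lemma~\ref{key}: there is a linear form $\cL$ on
polynomials in one variable such that $\la e_i\ra=\cL(p_i)$ and
$T_\alpha\la e_i\ra=\cL(r_i)$, where $p_i$ and $r_i$ are explicit products of linear
factors. Hence $A$ is simply the matrix that expresses the $r_j$ in terms of the $p_i$.

The other ingredients are known. Rosengren \cite{Ros} studied transition matrices
between such products, and computed them by passing through an intermediate basis, as
we do. Awata et al.\ \cite[Section 2]{AHK} used this method for the $R$-matrix of the
$q$-KZ equation. The resemblance between that equation and \eqref{system} is discussed
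in \cite{Ito97} and \cite{AHK}. Of the two rules in Lemma~\ref{rules}, the first is a
standard relation for shuffle products of Feigin--Odesskii type \cite{FO}. The second
is the summation by parts, in the manner of Aomoto \cite{Ao}, that underlies the
integral solutions of the $q$-KZ equation \cite{Mat,TV}; it is also the starting point
of \cite[Section 5]{Ito}. For $q=1$, the use of a symmetry to pass from one Gauss
decomposition to the other appears in \cite{FI}. Everything we use is proved here.

Section~\ref{s:not} fixes notation and Section~\ref{s:exp} gives two expansions in one
variable. In Section~\ref{s:red} we state Lemma~\ref{key} and deduce
Theorem~\ref{main}. The lemma is proved in Section~\ref{s:proof}. Section~\ref{s:R},
which is not needed for Theorem~\ref{main}, obtains the other theorem of \cite{Ito}
from the same two expansions. The routine convergence estimate is in the Appendix.

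\section{Notation}\label{s:not}

We use the homogeneous product $[u,v]_m=\prod_{l=0}^{m-1}(u-vt^l)$, so that
$[1,v]_m=(v)_m$. Products are simplified throughout by splitting and reversing them:
\begin{equation}\label{elem}
(u)_{k+m}=(u)_k(ut^k)_m,\qquad
[u,v]_m=u^m(v/u)_m=(-v)^mt^{\binom m2}(ut^{1-m}/v)_m.
\end{equation}
We also note that
\begin{equation}\label{binom}
\frac{(t^{-m})_{m-k}}{(t^{k-m})_{m-k}}=\qbin mk{t^{-1}}=t^{-k(m-k)}\qbin mkt.
\end{equation}

\section{Two expansions in one variable}\label{s:exp}

The following identities are forms of the terminating ${}_6\phi_5$ and
$q$-Pfaff--Saalsch\"utz sums \cite{GR}, and limits of the generalized binomial theorem
in \cite[Section 3]{Ros}. We prove both at once by locating the zeros of the
coefficients, a device also used in \cite[Section 3]{Ito}.

\begin{lemma}\label{expand}
As identities of rational functions,
\begin{align}
(cx)_m&=\sum_{k=0}^m\qbin mk{t^{-1}}
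\frac{(c/v)_{m-k}(c/u)_k}{(ut^{-k}/v)_{m-k}(vt^{k-m}/u)_k}\,(vx)_k(ux)_{m-k},
\label{exp1}\\
(cx)_m&=\sum_{k=0}^m\qbin mkt
\frac{[v,c]_{m-k}(cut^{m-k})_k}{(uv)_m}\,(vx)_k[x,u]_{m-k}.\label{exp2}
\end{align}
For generic $t,u,v$, the $m+1$ polynomials in $x$ on either right-hand side are
linearly independent.
\end{lemma}

\begin{proof}
Take $t,u,v$ generic. Let $\omega_s(x)=(ux)_s$ in the first case and
$\omega_s(x)=[x,u]_s$ in the second, and put $\pi_k(x)=(vx)_k\,\omega_{m-k}(x)$. The
value $\pi_k(t^{-l}/v)$ is zero for $l<k$ and nonzero for $l=k$. Hence
$\pi_0,\dots,\pi_m$ is a basis of the polynomials of degree at most $m$. By counting
dimensions, the multiples of $(vx)_s$ in this space are spanned by
$\pi_s,\dots,\pi_m$, and the multiples of $\omega_s$ by $\pi_0,\dots,\pi_{m-s}$.

Write $(cx)_m=\sum_k\gamma_k(c)\pi_k(x)$. Then $\gamma_k$ is a polynomial of degree at
most $m$, and it vanishes whenever $(vx)_{k+1}$ or $\omega_{m-k+1}(x)$ divides
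$(cx)_m$. Now $\omega_{m-k+1}(x)$ is proportional to $(yx)_{m-k+1}$, where $y=u$ in the
first case and $y=t^{k-m}/u$ in the second. So $\gamma_k$ vanishes at the $m$ distinct
points
\[
c=vt^{-l}\quad(0\le l<m-k),\qquad c=yt^{-l}\quad(0\le l<k),
\]
and is therefore a constant multiple of $(c/v)_{m-k}(c/y)_k$.

To find the constant, take $c=vt^{k-m}$. Then $(cx)_m=(vt^{k-m}x)_{m-k}(vx)_k$ involves
only $\pi_k,\dots,\pi_m$. Dividing by $(vx)_k$ and setting $x=t^{-k}/v$ gives
$(t^{-m})_{m-k}=\gamma_k(vt^{k-m})\,\omega_{m-k}(t^{-k}/v)$. By \eqref{binom},
\[
\gamma_k(c)=\qbin mk{t^{-1}}
\frac{(c/v)_{m-k}(c/y)_k}{\omega_{m-k}(t^{-k}/v)\,(vt^{k-m}/y)_k}.
\]
In the first case this is \eqref{exp1}. In the second the denominator equals
$(vt^k)^{k-m}(uv)_m$, which gives \eqref{exp2}.
\end{proof}

\section{Reduction to one variable}\label{s:red}

Put $\lambda=q^\alpha t^{n-1}$ and $N_i=(c_1)_{n-i}(c_2)_i$. For $0\le i\le n$ define
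\[
p_i(x)=\frac{[x,c_1]_{n-i}\,(\lambda c_2x)_i}{N_i},\qquad
r_i(x)=(-a_1)^{n-i}(-a_2)^i\,\frac{(x)_{n-i}\,[\lambda x,1]_i}{N_i}.
\]

\begin{lemma}\label{key}
Suppose that all $N_i$ are nonzero. There is a linear form $\cL$ on the polynomials in
$x$ of degree at most $n$ such that
\[
\la e_i\ra=\cL(p_i),\qquad T_\alpha\la e_i\ra=\cL(r_i)\qquad(0\le i\le n).
\]
\end{lemma}

We postpone the proof to Section~\ref{s:proof} and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to prove, for generic parameters, the rational identities
\begin{equation}\label{goal}
(r_0,\dots,r_n)=(p_0,\dots,p_n)LDU,\qquad LDU=U'D'L'.
\end{equation}
Indeed, applying $\cL$ then gives \eqref{system} when all $N_i$ are nonzero. This
restriction is removed by continuity in $a_1,a_2$ (see the Appendix).

\medskip\noindent\emph{The first decomposition.}
We pass through the polynomials
\[
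s_i(x)=(-a_1)^{n-i}\,\frac{(x)_{n-i}\,(\lambda c_2x)_i}{N_i},
\]
and use $N_i/N_j=(c_2t^j)_{i-j}/(c_1t^{n-i})_{i-j}$ for $i\ge j$.

Expand the factor $(x)_{n-j}$ of $s_j$ by \eqref{exp2} with
$(m,k,c,u,v)=(n-j,\,i-j,\,1,\,c_1,\,\lambda c_2t^j)$. This gives
$s_j=\sum_{i\ge j}p_i\tilde l_{ij}$, where
\begin{align*}
\tilde l_{ij}&=(-a_1)^{n-j}\qbin{n-j}{n-i}t
\frac{[\lambda c_2t^j,1]_{n-i}(c_1t^{n-i})_{i-j}}{(\lambda c_1c_2t^j)_{n-j}}
\frac{N_i}{N_j}\\
&=(-1)^{i-j}a_1^{n-j}t^{\binom{n-i}2}\qbin{n-j}{n-i}t
\frac{(q^\alpha c_2t^{i+j})_{n-i}(c_2t^j)_{i-j}}{(q^\alpha c_1c_2t^{n+j-1})_{n-j}}.
\end{align*}
Next expand the factor $[\lambda x,1]_j=(-1)^jt^{\binom j2}(\lambda t^{1-j}x)_j$ of
$r_j$ by \eqref{exp1} with
$(m,k,c,u,v)=(j,\,i,\,\lambda t^{1-j},\,t^{n-j},\,\lambda c_2)$. This gives
$r_j=\sum_{i\le j}s_i\tilde u_{ij}$, where
\begin{align*}
\tilde u_{ij}&=(-a_1)^{i-j}a_2^jt^{\binom j2}\qbin ji{t^{-1}}
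\frac{(t^{1-j}/c_2)_{j-i}}{(q^{-\alpha}t^{1-i-j}/c_2)_{j-i}}\,
\frac{(q^\alpha)_i}{(q^\alpha c_2t^{i-1})_i}\,\frac{N_i}{N_j}\\
&=\Bigl(-\frac{q^\alpha}{a_1}\Bigr)^{j-i}a_2^jt^{\binom j2}\qbin jit
\frac{(c_1t^{n-j})_{j-i}}{(q^\alpha c_2t^{2i})_{j-i}}\,
\frac{(q^\alpha)_i}{(q^\alpha c_2t^{i-1})_i}.
\end{align*}
Here the first fraction in the first line was reversed into
$(q^\alpha t^i)^{j-i}(c_2t^i)_{j-i}/(q^\alpha c_2t^{2i})_{j-i}$. From these formulas,
\[
\tilde l_{ij}/\tilde l_{jj}=l_{ij},\qquad
\tilde l_{jj}\tilde u_{jj}=d_j,\qquad
\tilde u_{ij}/\tilde u_{ii}=u_{ij}.
\]
This proves the first identity in \eqref{goal}. Put $A=LDU$.

\medskip\noindent\emph{The second decomposition.}
Let a bar denote the interchange $(a_1,b_1)\leftrightarrow(a_2,b_2)$. The definitions
give
\[
x^n\,\bar p_{n-i}\Bigl(\frac1{\lambda x}\Bigr)=\lambda^{-i}p_i(x),\qquad
x^n\,\bar r_{n-i}\Bigl(\frac1{\lambda x}\Bigr)=\lambda^{-i}r_i(x).
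\]
Insert these into $\bar r_{n-j}=\sum_i\bar p_{n-i}\bar A_{n-i,n-j}$. The $p_i$ are
linearly independent by Lemma~\ref{expand}, so $A=A^\dagger$, where
\[
(M^\dagger)_{ij}=\lambda^{j-i}\bar M_{n-i,n-j}.
\]
Since $(M_1M_2)^\dagger=M_1^\dagger M_2^\dagger$, we get
$A=L^\dagger D^\dagger U^\dagger$. Finally, the identity
\[
(n-1)(j-i)+\binom i2-\binom j2=\binom{n-i}2-\binom{n-j}2
\]
shows entry by entry that $L^\dagger=U'$, $D^\dagger=D'$ and $U^\dagger=L'$.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{s:proof}

Let $V$ be the space of polynomials of degree at most two in a variable $\zeta$. We
write $*$ for the product in the tensor algebra of $V$, and identify the \emph{word}
$f_1*\dots*f_m$ of length $m$ with the polynomial $f_1(z_1)\cdots f_m(z_m)$. For a
linear combination $w$ of words of length $n$, put
\[
I(w)=\int\Phi\,\cA(w\Delta_t).
\]
By the Appendix, the integral of each of the $n!$ terms converges absolutely. Set
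\[
f=1-b_2\zeta,\qquad g=1-\zeta/a_1,\qquad
Q=(1-b_1\zeta)f,\qquad C=fg,\qquad P=(1-\zeta/a_2)g.
\]
Since $T_\alpha\Phi=z_1\cdots z_n\Phi$, we have
\begin{equation}\label{words}
\la e_i\ra=I\bigl(f^{*(n-i)}*g^{*i}\bigr),\qquad
T_\alpha\la e_i\ra=I\bigl((\zeta f)^{*(n-i)}*(\zeta g)^{*i}\bigr).
\end{equation}
Let $\equiv$ denote congruence modulo the two-sided ideal generated by the elements
\begin{equation}\label{gen}
(\zeta h)*h-t\,h*(\zeta h),\qquad \deg h\le1.
\end{equation}

\begin{lemma}[exchange and rotation]\label{rules}
\textup{(i)} If $w$ has length $n$ and $w\equiv0$, then $\cA(w\Delta_t)=0$, and hence
$I(w)=0$.

\textup{(ii)} If $w$ has length $n-1$, then $I(w*P)=\lambda\,I(Q*w)$.
\end{lemma}

\begin{proof}
(i) We may assume that $w$ is a product with an element \eqref{gen} in positions
$k,k+1$. Then $w\Delta_t$ is $(z_k-tz_{k+1})(z_k-t^{-1}z_{k+1})$ times a polynomial
symmetric in $z_k,z_{k+1}$. This quadratic factor is symmetric too, so
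$\cA(w\Delta_t)=0$.

(ii) For every $j$, the shift $z_j\to qz_j$ multiplies $\Phi$ by
\[
q^\alpha\frac{Q(z_j)}{P(qz_j)}\prod_{k\ne j}\frac{t^2(z_j-t^{-1}z_k)}{qz_j-tz_k}.
\]
It therefore takes $\Phi F_j$ to $(-1)^{n-1}\lambda\,\Phi G_j$, where
\[
F_j=P(z_j)\prod_{k\ne j}(z_k-t^{-1}z_j),\qquad
G_j=Q(z_j)\prod_{k\ne j}(z_j-t^{-1}z_k).
\]
Given $\sigma\in S_n$, put $j=\sigma(n)$ and
$W=(\operatorname{sgn}\sigma)\,(w\Delta_t)(z_{\sigma(1)},\dots,z_{\sigma(n-1)})$, with
$\Delta_t$ taken in $n-1$ variables. The polynomial $W$ does not involve $z_j$, and
$\int$ is invariant under the shift. Hence
\[
\int\Phi\,WF_j=\lambda\int\Phi\,(-1)^{n-1}WG_j.
\]
Now $WF_j$ is the term of $\cA((w*P)\Delta_t)$ indexed by $\sigma$, while
$(-1)^{n-1}WG_j$ is the term of $\cA((Q*w)\Delta_t)$ indexed by
$(\sigma(n),\sigma(1),\dots,\sigma(n-1))$. Summing over $\sigma$ proves (ii).
\end{proof}

To use (ii), we rewrite the words in \eqref{words} in the letters $Q,C,P$. For a
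homogeneous polynomial $H=\sum_kH_kX^kY^{m-k}$ in commuting variables, and for
$\phi,\psi\in V$, put
\[
H\{\phi,\psi\}=\sum_kH_k\,\phi^{*k}*\psi^{*(m-k)}.
\]
Multiplying $H$ by $X$ attaches $\phi$ on the left, and multiplying it by $Y$ attaches
$\psi$ on the right.

\begin{lemma}\label{power}
Let $\deg h\le1$, $\phi=(1-b\zeta)h$ and $\psi=(1-\zeta/a)h$. Then
\[
(ab)_m\,h^{*m}\equiv[X,abY]_m\{\phi,\psi\},\qquad
(ab)_m\,(\zeta h)^{*m}\equiv(-a)^m[Y,X]_m\{\phi,\psi\}.
\]
\end{lemma}

\begin{proof}
By \eqref{gen}, $(\zeta h)*h^{*m}\equiv t^mh^{*m}*(\zeta h)$ and
$(\zeta h)^{*m}*h\equiv t^mh*(\zeta h)^{*m}$. Substituting $\phi=h-b\,\zeta h$ and
$\psi=h-a^{-1}\zeta h$, we therefore find
\begin{align*}
\phi*h^{*m}-abt^m\,h^{*m}*\psi&\equiv(1-abt^m)\,h^{*(m+1)},\\
at^m\,\phi*(\zeta h)^{*m}-a\,(\zeta h)^{*m}*\psi&\equiv(1-abt^m)\,(\zeta h)^{*(m+1)}.
\end{align*}
The left-hand sides correspond to multiplication by $X-abt^mY$ and by $-a(Y-t^mX)$.
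Both claims follow by induction from the trivial case $m=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Define $\cL(x^k)=I(Q^{*k}*C^{*(n-k)})$ for $0\le k\le n$. Applying
Lemma~\ref{rules}(ii) $l$ times gives
\[
I\bigl(Q^{*k}*C^{*(n-k-l)}*P^{*l}\bigr)=\lambda^l\,\cL(x^{k+l}).
\]
By linearity, for homogeneous $H$ and $K$ of degrees $n-i$ and $i$,
\begin{equation}\label{product}
I\bigl(H\{Q,C\}*K\{C,P\}\bigr)=\cL\bigl(H(x,1)\,K(1,\lambda x)\bigr).
\end{equation}
In Lemma~\ref{power}, the choice $(h,a,b)=(f,a_1,b_1)$ gives $(\phi,\psi)=(Q,C)$, and
the choice $(h,a,b)=(g,a_2,b_2)$ gives $(\phi,\psi)=(C,P)$. Apply these to the left and
right blocks in \eqref{words}. By Lemma~\ref{rules}(i) and \eqref{product},
\begin{align*}
N_i\,\la e_i\ra&=\cL\bigl([x,c_1]_{n-i}\,[1,\lambda c_2x]_i\bigr),\\
N_i\,T_\alpha\la e_i\ra
&=\cL\bigl((-a_1)^{n-i}[1,x]_{n-i}\,(-a_2)^i[\lambda x,1]_i\bigr).
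\end{align*}
The right-hand sides are $N_i\,\cL(p_i)$ and $N_i\,\cL(r_i)$.
\end{proof}

\section{The transition matrix $R$}\label{s:R}

As a supplement we derive \cite[Theorem 1.4]{Ito}. The one-variable part of the
argument is essentially that of \cite[Section 2]{AHK}.

\begin{theorem}\label{thmR}
For generic parameters, $e_{n-j}(a_2,b_1;z)=\sum_ie_i(a_1,b_2;z)R_{ij}$, where
$R=L_RD_RU_R$ and the lower triangular, diagonal and upper triangular factors have
entries
\begin{gather*}
l^R_{ij}=\qbin{n-j}{n-i}{t^{-1}}
\frac{(-1)^{i-j}t^{-\binom{i-j}2}(c_2t^j)_{i-j}}{(a_2t^{2j+1-n}/a_1)_{i-j}},\qquad
d^R_j=\frac{(a_1t^{-j}/a_2)_{n-j}(a_2b_1)_j}{(a_1b_2)_{n-j}(a_2t^{j-n}/a_1)_j},\\
u^R_{ij}=\qbin ji{t^{-1}}\frac{(c_1t^{n-j})_{j-i}}{(a_1t^{n-i-j}/a_2)_{j-i}}.
\end{gather*}
The opposite decomposition is $R=L_R^\vee D_R^\vee U_R^\vee$, where $(M^\vee)_{ij}$ is
obtained from $M_{n-i,n-j}$ by the substitution
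$(t,a_1,a_2,b_1,b_2)\to(t^{-1},b_2^{-1},b_1^{-1},a_2^{-1},a_1^{-1})$.
\end{theorem}

\begin{proof}
On words with letters of degree at most one, consider the linear map
$f_1*\dots*f_n\mapsto\prod_kf_k(t^{n-k}x)$. It respects the relation
$\zeta*1\equiv t\,(1*\zeta)$. Modulo this relation, every such word is a combination of
the words $1^{*(n-d)}*\zeta^{*d}$, whose images $t^{\binom d2}x^d$ are independent. So
every $w$ in the kernel satisfies $w\equiv0$. By Lemma~\ref{rules}(i), any linear
relation among the polynomials
\[
\varepsilon_i(a,b)=(x/a)_i\,(bt^ix)_{n-i}
\]
thus holds also among the corresponding $e_i(a,b;z)$.

Put $\eta_i=(x/a_2)_{n-i}(x/a_1)_i$. Formula \eqref{exp1} with
$(m,k,c,u,v)=(j,\,i,\,b_1t^{n-j},\,t^{n-j}/a_2,\,1/a_1)$ gives
\[
\varepsilon_{n-j}(a_2,b_1)
=\sum_{i\le j}\eta_i\,\frac{(a_2b_1)_i}{(a_2t^{i-n}/a_1)_i}\,u^R_{ij}.
\]
For $u=t^{1-m}/b$ and $v=1/a$, formula \eqref{exp2} becomes, by \eqref{elem},
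\[
(cx)_m=\sum_{k=0}^m\qbin mkt\frac{a^kc^k\,(ac)_{m-k}(b/c)_k}{(ab)_m}\,
(x/a)_k(bt^kx)_{m-k}.
\]
Take $(m,k,a,b,c)=(n-j,\,i-j,\,a_1t^{-j},\,b_2t^j,\,1/a_2)$, write
$(ac)_{m-k}=(ac)_m/(act^{m-k})_k$, and reverse the last product. The result is
\[
\eta_j=\sum_{i\ge j}\varepsilon_i(a_1,b_2)\,l^R_{ij}\,
\frac{(a_1t^{-j}/a_2)_{n-j}}{(a_1b_2)_{n-j}}.
\]
Together these two expansions give $R=L_RD_RU_R$. Finally, the substitution
$(t,a,b,i)\to(t^{-1},b^{-1},a^{-1},n-i)$, followed by $x\to t^{n-1}x$, leaves
$\varepsilon_i(a,b)$ unchanged. The $\varepsilon_i(a_1,b_2)$ are linearly independent
by Lemma~\ref{expand}, so $R=R^\vee=L_R^\vee D_R^\vee U_R^\vee$.
\end{proof}

\appendix
\section{Appendix}

We check that the sums in Section~\ref{s:proof} converge absolutely under \eqref{conv},
locally uniformly in $a_1,a_2$. Note that the poles of $\Phi$ do not move with
$a_1,a_2$. The quotients
\[
\rho(u)=\frac{(qu/a_1;q)_\infty(qu/a_2;q)_\infty}{(b_1u;q)_\infty(b_2u;q)_\infty},
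\qquad \kappa(u)=\frac{(qu/t;q)_\infty}{(tu;q)_\infty}
\]
tend to $1$ as $u\to0$. As $u\to\infty$,
\[
\frac{\rho(qu)}{\rho(u)}=\frac{c_1c_2}{q^2}\bigl(1+O(u^{-1})\bigr),\qquad
\frac{\kappa(qu)}{\kappa(u)}=\frac{t^2}{q}\bigl(1+O(u^{-1})\bigr).
\]
The errors are summable along a geometric progression. So at $z=\xi q^\nu$,
\begin{gather*}
|\rho(z_j)|\,(1+|z_j|)^2=O\bigl(|c_1c_2|^{\min(\nu_j,0)}\bigr),\\
|z_j^{2\tau-1}\kappa(z_k/z_j)|\,(|z_j|+|z_k|)=O\bigl(|t|^{2\min(\nu_j,\nu_k)}\bigr),
\end{gather*}
locally uniformly in $a_1,a_2$. Let $\mu_1\le\dots\le\mu_n$ be the rearrangement of
$\nu$. If $w$ has degree at most two in each variable, every term of
$\Phi\,\cA(w\Delta_t)$ is then bounded by a constant times
\[
\prod_{j=1}^n|q^\alpha t^{2(n-j)}|^{\mu_j}\,|c_1c_2|^{\min(\mu_j,0)}.
\]
This is summable, because \eqref{conv} gives $|c_1c_2|^{-1}<|q^\alpha t^{2(n-j)}|<1$
for all $j$.

\end{document}
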